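\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Main Theorem}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Positive Codegree Density of Suspensions of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power. Luo proved that the $r$-uniform suspension of a graph of chromatic number $q+2$ has positive codegree density $\frac{(q-1)q^{r-1}}{q^r-1}$, and asked about suspensions of hypergraphs. We show that for large $r$ the formula extends to the complete $q$-uniform hypergraph on $q+2$ vertices. More generally, for $q\ge3$ we determine exactly which duals of $(q+2)$-chromatic graphs satisfy it. We also prove that it holds in the limit $r\to\infty$ for every hypergraph obtained from such a graph by blow-ups and duality. Finally, we improve the Ellis--Ivan--Leader lower bound for every graph whose chromatic number is at least $4$ and not of the form $q+2$.
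\end{abstract}

\maketitle

\section{Introduction}

Few hypergraph Tur\'an problems have been solved exactly, whether one maximizes the number of edges or a minimum degree. We study the degree version introduced by Halfpap, Lemons and Palmer \cite{HLP}. A set of vertices of an $r$-graph $H$ is \emph{covered} if it lies in an edge. Let $\delta^+(H)$ be the least number of edges containing a covered $(r-1)$-set. The \emph{positive codegree density} of an $r$-graph $M$ is
\[
\gamma^+(M)=\lim_{n\to\infty}\frac1n\max\{\delta^+(H): H\text{ is $M$-free and has $n$ vertices}\}.
\]
The limit exists \cite{HLP,Pik}.

For a $k$-graph $M$ and $r\ge k$, the \emph{suspension} $S^r(M)$ is obtained by adding the same $r-k$ new vertices to every edge. Suspensions of complete hypergraphs are the \emph{daisies} of Bollob\'as, Leader and Malvenuto \cite{BLM}. We write $\mathcal D_{r,t}=S^r(K_t)$. Ellis, Ivan and Leader \cite{EIL} observed that the bases of $\mathbb F_q^r$ form a $\mathcal D_{r,q+2}$-free hypergraph. Its balanced blow-ups have normalized positive codegree
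\[
\gamma_{r,q}=\frac{(q-1)q^{r-1}}{q^r-1}.
\]
Balogh, Halfpap, Lidick\'y and Palmer \cite{BHLP} showed that this is optimal for $\mathcal D_{3,4}$, and Hou, Hou, Liu, Zeng and Zhang \cite{HHLZZ} gave an upper bound for all $r$ and $t$. Luo \cite{Luo} then proved that
\begin{equation}\label{luo}
\gamma^+(\mathcal D_{r,q+2})\le\gamma_{r,q}\qquad\text{for all integers }r\ge3,\ q\ge2.
\end{equation}
It follows that $\gamma^+(S^r(G))=\gamma_{r,q}$ for every graph $G$ with $\chi(G)=q+2$, provided that $q$ is a prime power. Luo asked what happens for other chromatic numbers \cite[Question 1]{Luo} and for suspensions of hypergraphs \cite[Question 2]{Luo}.

The \emph{dual} $M^*$ of a hypergraph $M$ has the same vertices as $M$, and its edges are the complements of the edges of $M$. Thus the $k$-graphs on $k+2$ vertices are exactly the duals of graphs, and $K_{q+2}^*$ is the complete $q$-graph $K_{q+2}^{(q)}$. The bases of $\mathbb F_q^r$ also avoid $S^r(K_{q+2}^{(q)})$ \cite{EIL2}; see \cite{PWW} for the matroid interpretation. The limit of the ordinary Tur\'an density of $S^r(M)$ is invariant under duality, as one sees by complementing the edges of the host \cite{BC}. That operation does not preserve positive codegree, so it does not transfer \eqref{luo} to duals. Our main result extends Luo's formula to these hypergraphs and identifies all the exceptions.

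\begin{theorem*}
Let $q\ge3$ be a prime power and let $G$ be a graph with $\chi(G)=q+2$. For all sufficiently large $r$,
\[
\gamma^+(S^r(G^*))=\frac{(q-1)q^{r-1}}{q^r-1}
\]
if $G$ has vertices $u,v$ with $\chi(G-u-v)=q$, and the left side is strictly larger otherwise. In particular, $\gamma^+(S^r(K_{q+2}^{(q)}))=\gamma_{r,q}$ for large $r$.
\end{theorem*}

For example, $\gamma^+(S^r(K_5^{(3)}))=2\cdot3^{r-1}/(3^r-1)$ for large $r$. The condition on $G$ is reminiscent of Simonovits's critical edge condition \cite{Sim}, and has no counterpart for $S^r(G)$.

In the limit, graphs and their duals belong to one much larger class. Let $\mathcal C_t$ be the smallest family of hypergraphs that contains $K_t$ and is closed under blow-ups and duality. We say that a $k$-graph has \emph{type} $t$ if it is a subgraph of a member of $\mathcal C_t$ and contains $S^k(G)$ or $S^k(G^*)$ for some graph $G$ with $\chi(G)=t$. Graphs of chromatic number $t$ have type $t$, as does everything obtained from them by blow-ups and duality.

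\begin{theorem}\label{limit}
If $q$ is a prime power and $M$ has type $q+2$, then
\[
\lim_{r\to\infty}\gamma^+(S^r(M))=1-\frac1q .
\]
\end{theorem}

When $\chi(G)-2$ is not a prime power, the lower bound from \cite{EIL} is $\gamma_{r,q}$, where $q$ is the largest prime power below $\chi(G)-2$. By analogy with the theorem of Geelen and Nelson \cite{GN} on matroids without long lines, one might expect this to be the answer for large $r$. It never is.

\begin{theorem}\label{nonpp}
Let $G$ be a graph with $\chi(G)=t\ge4$, let $q$ be the largest prime power with $q\le t-2$, and put $g=t-2-q$. If $g\ge1$, then $\gamma^+(S^r(G))>\gamma_{r,q}$ for every $r\ge3$. If $g\ge2$, then
\[
\frac1{1-\gamma^+(S^3(G))}\ge q+\max\Big\{\frac14,\ \frac1{100}\sqrt{\frac g{\log q}}\Big\}.
\]
\end{theorem}

For comparison, $1/(1-\gamma_{3,q})=q+1/(q+1)$.

The value $\gamma_{r,q}$ is exponentially close to its limit, so the Main Theorem requires exact information about every link. Forbidding $S^r(G^*)$ does not by itself restrict the links. We show that it does so when the positive codegree is close to $(1-1/q)n$: a single copy of $\mathcal D_{r,q+2}$ then forces a copy of $S^r(G^*)$. The exact bound follows from \eqref{luo}. A related fact about matroids is Oxley's theorem \cite{Ox} that a $3$-connected matroid of rank and corank at least three has a $U_{2,5}$-minor if and only if it has a $U_{3,5}$-minor.

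Section 2 introduces our notation and proves the upper bound in Theorem \ref{limit}. Section 3.1 proves the upper bound in the Main Theorem, and Section 3.2 gives all the lower bounds. Section 4 lists what remains open.

\section{Basic Tools and the Limiting Density}

Let $H$ be an $r$-graph on a set $V$ of $n$ vertices. We identify $H$ with its edge set and write $X+v$ and $X-v$ for adding and removing a vertex. A set with a repeated vertex counts as uncovered. Put
\[
N(X)=\{v:X+v\text{ is covered}\},\qquad Z(X)=V\setminus N(X).
\]
The \emph{link} of an $(r-2)$-set $S$ is the graph $\{ab:S+a+b\in H\}$. The \emph{co-link} of an $(r+2)$-set $W$ is the graph on $W$ with edge set $\{ab:W-a-b\in H\}$. Thus $H$ contains $S^r(G)$ if and only if some link contains $G$, and it contains $S^r(G^*)$ if and only if some co-link contains $G$.

For an edge $B$ and vertices $x,y\notin B$, define
\[
C_x=\{b\in B:B-b+x\in H\},\qquad \Gamma_{xy}=\{bb'\subset B:B-b-b'+x+y\in H\}.
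\]
We put $C_x=\emptyset$ for $x\in B$. The co-link of $B+x+y$ consists of $\Gamma_{xy}$, the edge $xy$, the edges from $y$ to $C_x$, and the edges from $x$ to $C_y$.

We use two classical facts. The first is supersaturation \cite{ErSi}: for fixed $\eta>0$ and large $m$, a graph with $k\le m$ vertices and at least $\frac12((1-1/q)k^2+\eta m^2)$ edges has $\Omega(m^{q+1})$ copies of $K_{q+1}$. The second is the Erd\H os--Stone theorem with stability \cite{Sim}: an $m$-vertex graph omitting a fixed $(q+1)$-chromatic graph has edge density at most $1-1/q+o(1)$, and if it attains this density, then it differs from the $q$-partite Tur\'an graph in $o(m^2)$ edges.

A \emph{parallel extension} of $M$ at $v$ adds a vertex $v'$ and the edges $e-v+v'$ for $e\ni v$. The dual operation is a \emph{series extension}. Its edges are $e+v'$ for all $e\in M$, together with $e+v$ for all $e\in M$ avoiding $v$. Every member of $\mathcal C_t$ arises from $K_t$ or $K_t^*$ by these two operations. For $t\ge4$, each of its vertices lies in some edge and misses another.

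For a $k$-graph $M$ on $m$ vertices, consider the pairs $(S,\phi)$ where $|S|=r-k$, the map $\phi\colon V(M)\to V\setminus S$ is injective, and $S\cup\phi(f)\in H$ for all $f\in M$. Let $p(M)$ be the number of such pairs divided by $|H|r^kn^{m-k}$. For \emph{any} edge $e\in M$, this is the probability of success in the following experiment. Choose a uniformly random edge $B\in H$. Map the vertices of $e$ independently and uniformly into $B$, map the other vertices independently and uniformly into $V$, and put $S=B\setminus\phi(e)$.

In the rest of this section, asymptotic notation refers to $r\to\infty$.

\begin{lemma}\label{ext}
Suppose that $v$ lies in some but not all edges of $M$, and let $M'$ be a parallel or series extension at $v$. Then $p(M')\ge p(M)^2-o(1)$.
\end{lemma}

\begin{proof}
Run the experiment with $v\notin e$ in the parallel case and with $v\in e$ in the series case. Choose two independent images $b,b'$ for $v$, keeping all the other choices the same. By Cauchy--Schwarz, both choices succeed and $b\ne b'$ with probability at least $p(M)^2-o(1)$.

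Map $v$ to $b$ and $v'$ to $b'$. In the parallel case this is a success for $M'$. In the series case, the first success gives the edges $f+v'$, and the second gives the edges $f+v$ with $v\notin f$. So it is a success for $M'$ in the experiment based on $e+v'$.
\end{proof}

\begin{lemma}\label{base}
Fix an integer $q\ge2$ and $\delta>0$. If $\delta^+(H)\ge(1-1/q+\delta)n$, then $p(K_{q+2}^*)=\Omega(1)$ and $p(K_{q+2})=\Omega(1)$.
\end{lemma}

\begin{proof}
Choose $B\in H$ and $x,y\in V$ uniformly, and let $c=\mathbb E|C_x|/r$. The codegree condition gives $c\ge1-1/q+\delta/2$ for large $r$.

For distinct $b,b'\in C_x$ the set $B-b-b'+x$ is covered. Hence
\[
\mathbb E\big[2e(\Gamma_{xy}[C_x])-(1-1/q)|C_x|^2\big]\ge(\delta/4-o(1))r^2 .
\]
By supersaturation, there are $\Omega(|H|n^2r^{q+1})$ choices of $B,x,y$ and a copy of $K_{q+1}$ in $\Gamma_{xy}[C_x]$. Adding $y$ gives a $K_{q+2}$ in the co-link of $B+x+y$. Each labelled clique in a co-link arises from at most $r$ choices of $x$, so $p(K_{q+2}^*)=\Omega(1)$.

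For the second claim we use the graphs from \cite{Luo}. For a covered $(r-1)$-set $F$ and $u\in F$, let $G_{F,u}$ be the link of $F-u$ restricted to $N(F)$. Double counting gives
\[
\sum_{F,u}2e(G_{F,u})=\sum_{B,x}|C_x|(|C_x|-1),\qquad \sum_F|N(F)|^2=\sum_{B,x}|C_x|+r|H|.
\]
Therefore
\begin{align*}
\sum_{F,u}\big(2e(G_{F,u})-(1-1/q)|N(F)|^2\big)&\ge\big(c^2-(1-1/q)c-o(1)\big)|H|nr^2\\
&\ge(\delta/4-o(1))|H|nr^2 .
\end{align*}
There are at most $2|H|r^2/n$ terms, each at most $n^2$. So $\Omega(|H|r^2/n)$ of them are at least $\delta n^2/16$. Each such term gives $\Omega(n^{q+1})$ copies of $K_{q+1}$ in $G_{F,u}$. Adding $u$ gives copies of $K_{q+2}$ in the link of $F-u$, so $p(K_{q+2})=\Omega(1)$.
\end{proof}

The two lemmas give $p(M)=\Omega(1)$ for every fixed $M\in\mathcal C_{q+2}$ under the hypothesis of Lemma \ref{base}. As $\delta$ is arbitrary,
\begin{equation}\label{limsup}
\limsup_{r\to\infty}\gamma^+(S^r(M))\le1-\frac1q\qquad\text{for all }M\in\mathcal C_{q+2}.
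\end{equation}

\section{Exact Value of \texorpdfstring{$\gamma^+(S^r(G^*))$}{the Density}}

\subsection{The Upper Bound}

Write $K_q(s)$ for the complete $q$-partite graph with parts of size $s$, and $\vee$ for the join of graphs. We prove the following statement, in which $q$ need not be a prime power.

\begin{theorem}\label{transfer}
For all integers $q\ge3$ and $s\ge1$ there are $\delta>0$ and $r_0$ with the following property. Let $r\ge r_0$, and let $H$ be an $r$-graph on $n\ge r^2$ vertices with $\delta^+(H)\ge(1-1/q-\delta)n$. If no co-link of $H$ contains $J=K_2\vee K_q(s)$, then $H$ is $\mathcal D_{r,q+2}$-free.
\end{theorem}

Suppose that the theorem fails. Take counterexamples with $r\to\infty$ and $\delta\to0$, and let $H$ be their ultraproduct. Normalized counting measure induces a Loeb probability measure $\mu$ on $V$, and a Loeb probability measure $\nu$ on each internal set of size $r+O(1)$. Fubini's theorem holds for the Loeb measures on finite products of these spaces; see \cite{Kei} or \cite{ElSz}. Every edge is $\mu$-null, no co-link contains $J$, and
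\begin{equation}\label{codeg}
\mu(Z(F))\le1/q\qquad\text{for \emph{every} covered $(r-1)$-set }F.
\end{equation}

We identify sets that differ by a null set. When a statement holds for every value of one variable and almost every value of another, we use Fubini's theorem to change the order without comment. All conditions below can be expressed through integrals of internal sets, so they are measurable.

Call an internal graph on a set of positive measure \emph{Tur\'an} if the set splits into $q$ classes of equal measure, such that almost every pair is adjacent exactly when it meets two classes. The classes are then unique. By stability, an internal graph omitting a fixed $(q+1)$-chromatic graph has density at most $1-1/q$, and is Tur\'an if equality holds. Also, if almost all pairs between $q$ disjoint sets of positive measure are adjacent, then a random choice of $s$ vertices from each set gives a $K_q(s)$.

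The next three lemmas describe the co-links around an edge. They hold for every edge $B$, which will let us examine a single copy of $\mathcal D_{r,q+2}$.

\begin{lemma}\label{turan}
Let $B$ be an edge and let $x\notin B$ satisfy $\nu(C_x)>0$. For almost every $y$, the graph $\Gamma_{xy}[C_x]$ is Tur\'an and $C_x\setminus C_y$ is one of its classes.
\end{lemma}

\begin{proof}
In the co-link of $B+x+y$, the vertex $y$ is adjacent to all of $C_x$. So $\Gamma_{xy}[C_x]$ omits $K_1\vee K_q(s)$ and has density at most $1-1/q$. For distinct $b,b'\in C_x$, the set $B-b-b'+x$ is covered. By \eqref{codeg}, the mean of this density over $y$ is at least $1-1/q$. Hence the graph is Tur\'an for almost every $y$.

The adjacent vertices $x,y$ are both joined to $C_x\cap C_y$, so this set spans no $K_q(s)$. Thus $C_x\setminus C_y$ contains a class. By \eqref{codeg}, the mean of $\nu(C_x\setminus C_y)$ is at most $\nu(C_x)/q$, so $C_x\setminus C_y$ equals that class for almost every $y$.
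\end{proof}

\begin{lemma}\label{equi}
Let $B$ be an edge, and let $X\subset V$ and $R\subset B$ be measurable. Then
\[
\mu(X\cap Z(B-u))=\mu(X)/q\qquad\text{and}\qquad \nu(R\setminus C_x)=\nu(R)/q
\]
for almost every $u\in B$ and almost every $x\in V$, respectively.
\end{lemma}

\begin{proof}
By Lemma \ref{turan}, $\nu(C_x\cap C_y)=(1-1/q)\nu(C_x)$ for almost every $(x,y)$. By symmetry, $\nu(C_x)$ is almost everywhere equal to a constant $c$, and \eqref{codeg} gives $c\ge1-1/q$. On the other hand,
\[
(1-1/q)c=\iint\nu(C_x\cap C_y)\,d\mu\,d\mu=\int\mu(N(B-u))^2\,d\nu(u)\ge c^2 .
\]
So $c=1-1/q$. The functions $f_x=1_{C_x}-c$ are therefore orthogonal in $L^2(\nu)$ for almost every pair, which gives $\|\int_Xf_x\,d\mu(x)\|_2=0$ for every $X$. This is the first claim. For the second, take $X$ to be the set where $\langle f_x,1_R\rangle$ is positive, and then the set where it is negative.
\end{proof}

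Apply Lemma \ref{turan} to both $(x,y)$ and $(y,x)$. For almost every $(x,y)$ we obtain a partition $B=P_\infty\cup P_0\cup\dots\cup P_q$ with
\[
P_\infty=B\setminus(C_x\cup C_y),\qquad P_0=C_y\setminus C_x,\qquad P_1=C_x\setminus C_y .
\]
The classes of $\Gamma_{xy}[C_x]$ are $P_1,\dots,P_q$, and those of $\Gamma_{xy}[C_y]$ are $P_0,P_2,\dots,P_q$. Each class has measure $(q-1)/q^2$, and $\nu(P_\infty)=1/q^2$.

\begin{lemma}\label{rows}
Let $B$ be an edge and fix distinct $b,b'\in B$. The following hold for almost every $(x,y)$ with $b\in C_x$.
\begin{enumerate}
\item[(a)] The neighborhood of $b$ in $\Gamma_{xy}$ is the union of $P_0$ and all but one of $P_1,\dots,P_q$.
\item[(b)] If $b'$ has the same neighborhood as $b$, up to a null set, then $bb'\notin\Gamma_{xy}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use primes for the objects attached to the edge $B'=B-b+x$. Apart from the vertices $b$ and $x$, we have $C'_b=C_x$ and $\Gamma'_{by}=\Gamma_{xy}$, and the neighborhood of $b$ in $\Gamma_{xy}$ is $C'_y$. By Lemma \ref{turan} for $B'$, the non-neighbors of $b$ in $C_x$ form one class. By Lemma \ref{equi} for $B'$, its neighbors outside $C_x$ have measure $(q-1)/q^2$. So for (a) it suffices to show that
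\begin{equation}\label{loops}
\text{the neighbors of $b$ in $P_\infty$ form a null set.}
\end{equation}

\emph{Case 1: $b\in C_y$.} By symmetry, the non-neighbors of $b$ in $C_y$ also form one class. If that class were $P_0$, then the neighbors of $b$ outside $C_x$ would have measure at most $\nu(P_\infty)<(q-1)/q^2$. Hence $b$ is adjacent to $P_0$, which accounts for all its neighbors outside $C_x$. This proves \eqref{loops} in this case, for every edge $B$ and every $b\in B$.

\emph{Case 2: $b\notin C_y$.} We first claim that
\begin{equation}\label{unc}
B-u-v+x\text{ is uncovered for almost every $(u,v,x)$ with }u,v\notin C_x .
\end{equation}
Indeed, if $u,v\in C_z$, then both lie in the class $C_z\setminus C_x$, so almost surely $B-u-v+x+z\notin H$. By Lemma \ref{equi}, these $z$ have measure $(1-1/q)^2>1/q$. So \eqref{unc} follows from \eqref{codeg}.

Suppose that \eqref{loops} fails. Then for a set of triples $(x,y,u)$ of positive measure we have $b\in C_x$, $u\in P_\infty$, and $D=B-b-u+x+y\in H$. Consider the three sets
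\[
Z(B-u),\qquad Z(B-b-u+x),\qquad Z(B-b-u+y).
\]
Each has measure at most $1/q$. By Case 1, the first two both contain $Z(B-u)\cap N(B-b)$, which has positive measure by Lemma \ref{equi}. As $q\ge3$, the vertices $z$ outside all three sets have positive measure.

For such a $z$, the set $B''=B-u+z$ is an edge, and $b\in C''_x\cap C''_y$. By \eqref{unc}, almost every $v\in P_\infty$ lies outside $C''_x\cup C''_y$. Case 1 for $B''$ shows that
\[
D-v+z=B''-b-v+x+y\notin H
\]
for almost every such $(x,y,u,z,v)$. But by Lemma \ref{equi} for the edge $D$, for almost every $z$ we have $D-v+z\in H$ for a $1-1/q$ fraction of $v\in P_\infty$. This contradiction proves (a).

By (a) for almost every vertex of $P_1$, almost all pairs between $P_0$ and $P_1$ are adjacent. So the same is true for any two of $P_0,\dots,P_q$. In (b), the common neighborhood of $b$ and $b'$ is a union of $q$ of these classes, so it spans a $K_q(s)$. The edge $bb'$ would complete a copy of $J$.
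\end{proof}

We now translate this into information about links.

\begin{lemma}\label{lines}
Let $F$ be a covered $(r-1)$-set. For almost every $u\in F$ there is a family $\cL(F,u)$ of $q$ subsets of $V$, called \emph{lines}, whose traces partition $N(F)$, such that $Z(F-u+z)=L$ for each line $L$ and almost every $z\in L\cap N(F)$. Moreover:
\begin{enumerate}
\item[(a)] For every $z\in N(F)$, the set $Z(F-u+z)$ is a line for almost every $u$.
\item[(b)] For every measurable $X$ and almost every $u$, each line $L$ satisfies $\mu(X\cap L)=\mu(X)/q$.
\item[(c)] There is a set $h(F)\subset Z(F)$, independent of $u$, with the following properties. Almost every $x\notin h(F)$ lies in exactly one line for almost every $u$. Almost every $x\in h(F)$ lies in all the lines for a set of $u$ of measure $1/q$, and in none for almost every other $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_u(z)=Z(F-u+z)$. Fix $z\in N(F)$, and apply the preceding lemmas with $B=F+z$ and $b=z$. Lemma \ref{equi} gives $\mu(X\cap L_u(z))=\mu(X)/q$ for almost every $u$.

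If $z'\in N(F)$ and $z',x\in L_u(z)$, then $b\in C_{z'}$ and $u\notin C_{z'}\cup C_x$. By \eqref{loops}, almost surely $x\in L_u(z')$. The sets $L_u(z)$ and $L_u(z')$ both have measure $1/q$, so
\[
L_u(z')=L_u(z)\qquad\text{for almost every $(u,z')$ with }z'\in N(F)\cap L_u(z).
\]
Thus, for almost every $u$, the map $z\mapsto L_u(z)$ takes at most $q$ values outside a null subset of $N(F)$. The level set $A$ of such a value $L$ contains $L\cap N(F)$, which has measure $\mu(N(F))/q$. Since $z'\in L_u(z)$ if and only if $z\in L_u(z')$, we have $1_L(z)=1_L(z')$ for almost all $z,z'\in A$. Hence $A=L\cap N(F)$, and there are exactly $q$ values. This defines the lines and proves (a) and (b).

For almost every $x\in L$, Fubini's theorem gives $L\cap N(F)\subset Z(F-u+x)$. If $x$ lies in two lines, then $\mu(Z(F-u+x))\ge2(q-1)/q^2>1/q$, so $F-u+x$ is uncovered. Conversely, if $F-u+x$ is uncovered, then $x$ lies in all the lines. So almost surely $x$ lies in $0$, $1$ or $q$ lines, and it lies in $q$ lines exactly when $u$ belongs to
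\[
R_x=\{u\in F:F-u+x\text{ is uncovered}\}.
\]

Take almost any $z,z'\in N(F)$ and $x\in V$, again with $B=F+z$. Then $C_{z'}$ is the set of $u$ for which $z$ and $z'$ lie in different lines. The sets
\[
\{u\in C_{z'}:x\in L_u(z)\}\qquad\text{and}\qquad\{u\in C_{z'}:x\in L_u(z')\}
\]
are classes of $\Gamma_{z'x}[C_{z'}]$, by Lemmas \ref{turan} and \ref{rows}(a) respectively. Their intersection $R_x\cap C_{z'}$ therefore has measure $0$ or $(q-1)/q^2$. By Lemma \ref{equi} its measure is $(1-1/q)\nu(R_x)$, so $\nu(R_x)\in\{0,1/q\}$.

Let $h(F)=\{x:\nu(R_x)>0\}$, which is contained in $Z(F)$. By Lemma \ref{equi}, $\nu\{u:x\in L_u(z)\}=1/q$ for almost every $(x,z)$. Averaging over $z\in N(F)$ shows that the mean over $u$ of the number of lines containing $x$ is $1$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The ultraproduct has an $(r-2)$-set $S$ whose link contains a clique $Y$ of size $q+2$. Put $V'=N(S)$ and $m=\mu(V')>0$. For $y\in V'$, define
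\[
N_y=N(S+y),\qquad A_y=h(S+y)\cap V'.
\]
Since $A_y\subset Z(S+y)\setminus Z(S)$, we have $\mu(A_y)\le1/q-(1-m)\le m/q$. For $u\in S$, write
\[
\cL_y=\cL(S+y,u),\qquad L(y,z)=Z(S-u+y+z).
\]
These depend on $u$, whereas $N_y$ and $A_y$ do not. By Lemma \ref{lines}(b) and (c), for every $y\in V'$ and almost every $u$, distinct lines $L,L'\in\cL_y$ satisfy
\begin{equation}\label{meet}
L\cap L'\cap V'=L\cap A_y,\qquad \mu(L\cap A_y)=\mu(A_y)/q\le m/q^2 .
\end{equation}

\emph{Step 1. For every $y\in V'$, almost every $(u,x)\in S\times V'$, and each $L\in\cL_y$, we have $x\in L$ if and only if $L\in\cL_x$.}

For almost every $z\in L\cap N_y$ we have $L=L(y,z)$, and hence $L\in\cL_z$ by Lemma \ref{lines}(a). The set $L\cap N_y\cap N_x$ has measure at least $(1-2/q)/q>0$ by Lemma \ref{lines}(b). For almost every $z$ in this set, Lemma \ref{lines} applied to $S+z$ and then to $S+x$ gives
\[
x\in L\iff L(z,x)=L\iff L\in\cL_x .
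\]
This proves Step 1.

Let $\cL$ be the family of sets that belong to $\cL_x$ for a set of $x$ of positive measure. By Step 1, for almost every $u$ it contains $\cL_y$ for all $y\in Y$ and for almost all $y\in V'$. Each $L\in\cL$ belongs to $\cL_x$ for a set of $x$ of measure $\mu(L\cap V')=m/q$, and each $\cL_x$ has $q$ members. Therefore
\begin{equation}\label{count}
|\cL|=q^2 .
\end{equation}

\emph{Step 2. For every $y\in V'$ and almost every $x\in A_y$, we have $A_x=A_y$.}

By Lemma \ref{lines}(c) and Step 1, $\cL_x=\cL_y$ for a set of $u$ of positive measure. For almost every $u$, the set $A_y$ consists of the vertices of $V'$ that do not lie in exactly one line of $\cL_y$, and the same holds for $x$. This proves Step 2. In particular, any two of the sets $A_y$ are equal or disjoint.

\emph{Step 3. The sets $A_y$ with $y\in Y$ are distinct.}

Suppose that $A_y=A_{y'}=A$ for distinct $y,y'\in Y$. For almost every $u$, the line $L=L(y,y')$ belongs to both $\cL_y$ and $\cL_{y'}$. We claim that $\cL_y=\cL_{y'}$.

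If $\mu(A)>0$, then $A\cap L$ has positive measure. Almost every $x$ in it lies in all the lines of both families, so $\cL_y=\cL_x=\cL_{y'}$.

If $\mu(A)=0$, then by \eqref{meet} the other lines of $\cL_y\cup\cL_{y'}$ are disjoint from $L\cap V'$. Almost every vertex of $L\cap V'$ lies in $q-1$ other lines of $\cL$. By Step 1 and \eqref{meet}, each of these meets $L\cap V'$ in measure at most $m/q^2$. So at least $q(q-1)$ other lines meet $L\cap V'$, and by \eqref{count} at most $q-1$ are disjoint from it. Again $\cL_y=\cL_{y'}$.

Hence $L(y,x)=L(y',x)$ for almost every $u$ and almost every $x\in N_y\cap N_{y'}$. The set of such $x$ has positive measure. Now take $B=S+y+y'$. For these $x$ we have $y,y'\in C_x$. The neighborhoods of $y$ and $y'$ in $\Gamma_{xz}$ are
\[
\{u:z\notin L(y',x)\}\qquad\text{and}\qquad\{u:z\notin L(y,x)\},
\]
which agree for almost every $z$. By Lemma \ref{rows}(b), $S+x+z\notin H$ for almost every $z$. This contradicts \eqref{codeg}, because $S+x$ is covered.

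\emph{Step 4. Counting lines.}

By Steps 2 and 3, the sets $A_y$ with $y\in Y$ are disjoint, and all of them have positive measure except possibly one, say $A_{y_0}$. Take a typical $u$ and a line $L\in\cL_{y_0}$. For each $y\in Y-y_0$, the set $L\cap A_y$ has positive measure, so we may choose a typical $x_y$ in it. Put $x_{y_0}=y_0$. Then $L\in\cL_{x_y}$ and $A_{x_y}=A_y$ for all $y\in Y$.

If $\cL_{x_y}$ and $\cL_{x_{y'}}$ shared a second line for some $y\ne y'$, then \eqref{meet} would give $L\cap A_y=L\cap A_{y'}$. This is impossible, since these sets are disjoint and not both null. Therefore
\[
|\cL|\ge1+(q+2)(q-1)>q^2,
\]
contradicting \eqref{count}.
\end{proof}

\subsection{Lower Bound Constructions}

Let $q$ be a prime power. We start from the construction in \cite{EIL,EIL2}. Label the vertices with nonzero vectors of $\mathbb F_q^r$, and take as edges the $r$-sets whose labels form a basis. The non-neighbors of a covered $(r-1)$-set are the vertices labelled in the hyperplane that it spans. If all labels are used equally often, the positive codegree is $\gamma_{r,q}n$.

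A nonempty link is properly colored by the $q+1$ hyperplanes containing the span of its $(r-2)$-set. If the co-link of $W$ is nonempty, then the linear dependencies among the labels of $W$ form a $2$-dimensional space. Each $a\in W$ defines a coordinate functional on this space, and $W-a-b$ is a basis exactly when the functionals of $a$ and $b$ are independent. So co-links are also $(q+1)$-colorable. Hence
\begin{equation}\label{lower}
\gamma^+(S^r(M))\ge\gamma_{r,q}\qquad\text{for every $M$ of type }q+2 .
\end{equation}
Together with \eqref{limsup}, this proves Theorem \ref{limit}.

To do better, we add edges inside hyperplanes. We use the higher order tournaments of Leader and Tan \cite{LT}, in the random form considered in \cite{RRS}. Order the vertices and give each $(r-1)$-set $F$ an independent random sign $\sigma(F)$. Call $D=\{v_1<\dots<v_r\}$ \emph{directed} if $(-1)^i\sigma(D-v_i)$ does not depend on $i$.

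The directed sets have bipartite links: in the link of $S$, color $x$ by the sign $(-1)^{|\{v\in S:v<x\}|}\sigma(S+x)$. In particular, an $(r+1)$-set contains at most two directed sets. By Chernoff's bound, we may fix $\sigma$ so that, for every $F$ and every label class of linear size, $F+x$ is directed for a $2^{1-r}+o(1)$ fraction of the vertices $x$ in the class as $n\to\infty$.

\begin{lemma}\label{perturb}
For every prime power $q$ and every $r\ge3$ there is $\eta>0$ such that, for all large $n$, some $n$-vertex $r$-graph $H$ with $\delta^+(H)\ge(\gamma_{r,q}+\eta)n$ has the following properties. Every link is $(q+2)$-colorable. Every co-link is either $(q+1)$-colorable or becomes $q$-colorable after two vertices are deleted.
\end{lemma}

\begin{proof}
Fix a hyperplane $\Pi$. Use each label in $\Pi$ with relative frequency $1+\lambda$, and each other label with relative frequency $1$. Besides the bases, take as \emph{extra} edges the directed $r$-sets labelled in $\Pi$ in which every $r-1$ labels are independent. No new $(r-1)$-set becomes covered.

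Put $a_j=q^{r-j}-1$, so that $1-\gamma_{r,q}=a_1/a_0$. Up to $o(1)$, a basis of a hyperplane other than $\Pi$ has a fraction
\[
\frac{a_1+\lambda a_2}{a_0+\lambda a_1}<\frac{a_1}{a_0}
\]
of non-neighbors, where we used $a_0a_2<a_1^2$. A basis of $\Pi$ gains neighbors among the vertices labelled by the sum of its labels. Its fraction of non-neighbors is therefore at most $(1+\lambda)(a_1-2^{1-r})/(a_0+\lambda a_1)+o(1)$. This too is less than $a_1/a_0$ for small $\lambda>0$.

In a link, the extra edges form a bipartite graph inside the color class of $\Pi$. So $q+2$ colors suffice.

Now suppose that the co-link of $W$ has an extra edge. Then at most two vertices of $W$ are labelled outside $\Pi$. If there are none, the co-link has maximum degree at most two, so it is $3$-colorable. If there is one, that vertex has degree at most two and meets all the extra edges, so $q+1$ colors suffice. If there are two, say $x$ and $y$, then $xy$ is the only extra edge. The dependency supported on $W-x-y$ is nonzero at every vertex of that set. The functionals of these vertices therefore use only $q$ of the $q+1$ directions, and deleting $x$ and $y$ leaves a $q$-colorable graph.
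\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\chi(G-u-v)=q$. Then $G\subset K_2\vee K_q(s)$ for $s=|V(G)|$. Let $r\ge r_0$ and $n\ge r^2$. By Theorem \ref{transfer}, an $S^r(G^*)$-free $r$-graph on $n$ vertices either has positive codegree less than $(1-1/q)n<\gamma_{r,q}n$, or is $\mathcal D_{r,q+2}$-free. So \eqref{luo} gives $\gamma^+(S^r(G^*))\le\gamma_{r,q}$, and \eqref{lower} gives equality.

If $G$ has no such pair $u,v$, then no co-link of the hypergraph in Lemma \ref{perturb} contains $G$. Hence $\gamma^+(S^r(G^*))>\gamma_{r,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonpp}]
If $g\ge1$, then $\chi(G)\ge q+3$, and the first claim follows from Lemma \ref{perturb}. Now let $g\ge2$, which forces $q\ge13$, and let $r=3$.

Choose a set $\mathcal K$ of lines in the projective plane over $\mathbb F_q$, such that each point $P$ lies on $n_P\le g$ of them. Choose a real number $a\le\min_Pn_P$, and blow up $P$ in proportion to the weight $w_P=n_P-a$. Put $\omega=|\mathcal K|-a(q+1)$. Lines outside $\mathcal K$ have weight $\omega$, lines in $\mathcal K$ have weight $\omega+q$, and the total weight is $(q+1)\omega+aq$.

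Take as edges the non-collinear triples, together with the directed triples whose labels are three distinct points on a line of $\mathcal K$. Every link is $(q+1+g)$-colorable, so this hypergraph is $S^3(G)$-free. The non-neighbors of a covered pair on a line of $\mathcal K$ have weight at most $\frac34(\omega+q)+\frac12\max_Pw_P+o(1)$. Consequently,
\begin{equation}\label{plane}
\omega\ge3q+2\max_Pw_P\quad\Longrightarrow\quad\frac1{1-\gamma^+(S^3(G))}\ge q+1+\frac{aq}\omega .
\end{equation}

First let $\mathcal K$ be a dual conic, that is, $q+1$ lines with no three concurrent, and take $a=-3$. Then $\omega=4(q+1)$ and $w_P\le5$, so \eqref{plane} gives the bound $q+1/4$. This proves the theorem when $g<600\log q$.

Otherwise put $\Delta=3\sqrt{g\log q}\le g/8$. By Bertrand's postulate $g\le q$, so we may include each line in $\mathcal K$ independently with probability $g/(2q+2)$. By Chernoff's bound, some choice has $|n_P-g/2|\le\Delta$ for all $P$. Take $a=g/2-2\Delta\ge g/4$. Then $\Delta\le w_P\le3\Delta$ and $(q+1)\Delta\le\omega\le3(q+1)\Delta$. So \eqref{plane} applies, and $aq/\omega\ge\frac1{39}\sqrt{g/\log q}$.
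\end{proof}

\section{Concluding Remarks and Open Questions}

We have not determined $\gamma^+(S^r(G))$ when $\chi(G)-2$ is not a prime power. Theorem \ref{nonpp} rules out the obvious exact formula. However, the gain in Lemma \ref{perturb} vanishes as $r\to\infty$, and the limit may still have a simple form.

\begin{question}
Let $G$ be a graph with $\chi(G)\ge4$, and let $q$ be the largest prime power with $q\le\chi(G)-2$. Do $\gamma^+(S^r(G))$ and $\gamma^+(S^r(G^*))$ both tend to $1-1/q$?
\end{question}

Our proof gives no explicit bound on the uniformity needed in the Main Theorem, although the lower bound \eqref{lower} holds for every admissible $r$.

\begin{question}
For which $r$ is $\gamma^+(S^r(K_{q+2}^{(q)}))=\gamma_{r,q}$? In particular, is $\gamma^+(K_5^{(3)})=9/13$?
\end{question}

Finally, Theorem \ref{limit} covers many hypergraphs whose exact density remains unknown. These include some duals of $4$-chromatic graphs, since the proof of Theorem \ref{transfer} uses $q\ge3$.

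\begin{question}
Which hypergraphs $M$ of type $q+2$ satisfy $\gamma^+(S^r(M))=\gamma_{r,q}$ for all large $r$?
\end{question}

\end{document}
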